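# Exact thermal decay and phase of the persistent current in a ring of fractionally charged exclusons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent current of a one-dimensional ideal gas of exclusons with charge $e/q$ and statistical parameter $1/q$ is calculated from the exact many-body spectrum, which for a parabolic band is that of the Sutherland model. For every $q$, and below a temperature independent of the ring size, the current in a large ring is proved to be governed by one complex wave number, given by an explicit integral. This fixes the decay length, phase and prefactor to all orders in the band curvature. The temperature oscillations predicted earlier from the Haldane–Wu distribution, with a period of the order of the level spacing, are shown to be absent. They are replaced by slower oscillations, whose phase starts as $(4-q)T^2$ and so depends on the statistics.

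---

Quasiparticles that carry a fraction of the electron charge generally obey neither Fermi nor Bose statistics. In one dimension they can be described by Haldane's exclusion principle [1], which is realized exactly in the Sutherland model [2,3]. The bulk thermodynamics of such "exclusons" is well understood [4]. The Aharonov–Bohm effect is a more delicate matter. At finite temperature the flux-dependent part of the free energy is exponentially small in the circumference $L$ of the ring, and an approximation that is harmless in the bulk can change it completely.

Krive, Sandström, Shekhter and Jonson [5] studied this problem by applying Wu's distribution function to each level of the ring. At $T=0$ they recovered the persistent current of free electrons [6]. At higher temperatures they found, analytically for $q=2$ and numerically otherwise, an amplitude that oscillates with $T$. Luttinger liquid theory [7,8] gives no such oscillations, which they attributed to its failure at $T>0$. Results beyond the Luttinger approximation include the current of the strongly coupled Hubbard ring [9], general upper bounds in terms of correlation functions [10], and thermal correlation lengths of the Bose gas [11]. To our knowledge, the exponentially small current of an excluson gas with a curved spectrum has not been calculated.

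In this paper we (i) evaluate the current of Ref. [5] in closed form for all $q$, (ii) show that its oscillations disappear when the states are counted exactly, and (iii) obtain the large-$L$ asymptotics of the exact current for a curved spectrum, with a controlled error. The third item is our main result. It shows that the statistics does appear in the temperature dependence of the current, but only through the band curvature.

Consider spinless exclusons of charge $e/q$ and dispersion $\epsilon(k)$. We set $\hbar=k_B=1$, $\beta=1/T$ and $\phi=\Phi/\Phi_0$, where $\Phi_0$ is the electron flux quantum. As in Ref. [5], the wave function is periodic only after $q$ turns, so the orbitals have momenta $2\pi(\nu+\phi)/qL$ with integer $\nu$. The ring exchanges whole electrons with a reservoir at chemical potential $\mu=q\mu_s$, and the number of exclusons is $N=qN_e$. We write $\epsilon(k_F)=\mu_s$, $v_F=\epsilon'(k_F)$ and $\Delta=2\pi v_F/L$. The grand partition function $\Xi$ gives the current,

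$$
I=\frac{eT}{2\pi}\,\partial_\phi\ln\Xi=\sum_{j\ge1}I_j\sin 2\pi j\phi . \tag{1}
$$

In Wu's description each orbital contributes $qY(\xi)$ to $\ln\Xi$, where $\xi=\beta(\mu_s-\epsilon)$ and

$$
e^{-qY}+e^{\xi-Y}=1,\qquad\text{that is,}\qquad \xi(Y)=Y+\ln(1-e^{-qY}). \tag{2}
$$

The occupation number is $f=qY'(\xi)$. For a linearized spectrum, Eqs. (9) and (10) of Ref. [5] read

$$
I_j^{W}=-\frac{2eT}{\pi}\,{\rm Im}\Big[e^{2\pi ij\mu/\Delta}\int f\,e^{-iq\omega_j\xi}d\xi\Big],\qquad \omega_j=\frac{2\pi jT}{\Delta}.
$$

The integral is the boundary value of a Laplace transform. For $0<{\rm Re}\,s<1$ the substitution $\rho=e^{-qY}$ gives

$$
\int f e^{-s\xi}d\xi=\int_0^1\rho^{s/q-1}(1-\rho)^{-s}d\rho=\frac{\Gamma(s/q)\,\Gamma(1-s)}{\Gamma(1-s+s/q)} .
$$

It is useful to introduce

$$
\eta(\theta)=\ln(1-e^{i\theta})-\frac{i(\theta-\pi)}{q},\qquad \langle\cdots\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}\,(\cdots). \tag{3}
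$$

Since $\eta=\ln(2\sin\frac\theta2)+i(\theta-\pi)(\frac12-\frac1q)$, Cauchy's beta integral yields

$$
\langle e^{s\eta}\rangle=\frac{\Gamma(1+s)}{\Gamma(1+s/q)\,\Gamma(1+s-s/q)},\qquad {\rm Re}\,s>-1. \tag{4}
$$

With the reflection formula for $\Gamma$ we then find

$$
I_j^{W}=\frac{2eT}{\sinh\pi\omega_j}\,{\rm Re}\,\big\langle e^{2\pi ij(\mu-qT\eta)/\Delta}\big\rangle . \tag{5}
$$

For $q\ge2$ and $\omega_j\gg1$, Stirling's formula reduces this to

$$
I_j^W\simeq 2eT\sqrt{\frac{2q}{\pi(q-1)\omega_j}}\;e^{-\pi\omega_j}\sin\Big(\sigma_q\omega_j+\frac\pi4-\frac{2\pi j\mu}{\Delta}\Big),
$$

where $\sigma_q=q\ln q-(q-1)\ln(q-1)$. The first harmonic has the period $\Delta/\sigma_q$ in temperature, which extends the value $\Delta/2\ln2$ of Ref. [5] to all $q$.

Equation (5), however, is not a Gibbs average over the states of a finite ring. For $q>1$ the expansion of $e^{qY}$ in powers of the fugacity has negative coefficients [12]. Positive weights are restored by the counting rule that Murthy and Shankar extracted from the Sutherland model [13]. We use it in the following form. Divide each orbital into $q$ slots with momenta

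$$
k_{\nu,l}=\frac{2\pi}{qL}\Big(\nu+\phi+\frac{2l-q-1}{2q}\Big),\qquad l=1,\dots,q. \tag{6}
$$

The slots form a lattice of spacing $h=2\pi/q^2L$. A state consists of $N=qN_e$ occupied slots $k_1<\dots<k_N$, the $i$-th of which has $l\equiv i\pmod q$. Its energy is $\sum_i\epsilon(k_i)$. Equivalently,

$$
k_i=\frac{2\pi}{qL}\Big[n_i+\frac1q\Big(i-\frac{N+1}{2}\Big)+\frac{N_e-1}{2}+\phi\Big]
$$

with integers $n_1\le\dots\le n_N$. For parabolic $\epsilon$ this is exactly the Sutherland spectrum [2] at coupling $1/q$ on a circle of length $qL$, with the parity shift appropriate to $N_e$ fermions. From now on $\Xi$ is the sum over these states. We shall see that its bulk limit coincides with that of Ref. [5].

We first take the linearized spectrum, with two independent branches and a deep Fermi sea. A state of $qn$ right-movers is obtained from $n$ filled orbitals by displacements that form a partition with at most $qn$ parts. Each unit of displacement costs $\Delta/q$, so

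$$
\Xi_+=\sum_n\frac{\exp\{-\beta\sum_{\nu=1}^n[\Delta(\nu+\phi)-\mu]\}}{\prod_{m=1}^{qn}(1-e^{-\beta\Delta m/q})}.
$$

The numerator does not contain $q$. As $\mu\to\infty$ the sum concentrates at $n\approx\mu/\Delta$, where the denominator tends to a constant. The same holds for left-movers. The current is therefore that of free electrons,

$$
I_j=2eT\,\frac{\cos(2\pi j\mu/\Delta)}{\sinh\pi\omega_j}, \tag{7}
$$

at every value of $T/\Delta$. This short argument is the familiar bosonization of the excluson gas [8,14]. It confirms the $T=0$ result of Ref. [5], and it shows that the oscillations in Eq. (5) come from treating the orbitals as independent.

We now turn to a curved spectrum. Let $\epsilon(k)$ be any even real polynomial with $\epsilon'(k)>0$ for $k>0$, and let $\mu_s>\epsilon(0)$. Denote by $K(E)$ the positive inverse of $\epsilon$, continued analytically. Define

$$
k_*=\Big\langle K\Big(\mu_s+\frac{i\pi T}{q}-T\eta\Big)\Big\rangle,\qquad \Lambda=e^{iqLk_*},\qquad z=-e^{2\pi i\phi}. \tag{8}
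$$

We prove below the following statement. *There is a temperature $T_0>0$, depending only on $q$, $\epsilon$ and $\mu_s$, such that for $0<T<T_0$ and $L\to\infty$*

$$
\Xi=\frac{e^{-\beta\Omega_0}}{q}(1+\Lambda z)(1+\bar\Lambda z)\Big(1+\frac\Lambda z\Big)\Big(1+\frac{\bar\Lambda}z\Big)\big[1+O(L^{-1})\big]. \tag{9}
$$

*Here $\Omega_0=-T(qL/2\pi)\int qY\,dk$ is Wu's bulk potential. The estimate is uniform for complex flux in the annulus $2|\Lambda|\le|z|\le1/(2|\Lambda|)$, and for $T$ in compact subsets of $(0,T_0)$.*

Complex flux is needed because at real flux the error in Eq. (9) is much larger than the effect we seek. The plan is to write a difference equation for one half of momentum space, solve it on three lines in the complex plane, and join the solutions inside the Fermi sea. Throughout, $T$ is small and fixed while $h\to0$. The positive constants $C$ and $c$, and those in $O(T^n)$, are independent of $T$ and $h$. The constants implied by $O(h^n)$ and $\lesssim$ may depend on $T$, locally uniformly.

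For integer $r$ put

$$
\xi_r(k)=\beta[\mu_s-\epsilon(k)]+\frac{2\pi ir}{q},\qquad w_r=e^{\xi_r}.
$$

Consider finite configurations on the slots $k,k-h,k-2h,\dots$ in which every particle is followed on its right by a multiple of $q$ empty slots. Let $A_r(k)$ be their sum with a weight $w_r$ for each particle, the empty configuration included. This is an entire function. Either the slot $k$ is occupied or the last $q$ slots are empty, so

$$
A_r(k)=A_r(k-qh)+w_r(k)A_r(k-h),\qquad A_r(-\infty)=1. \tag{10}
$$

Recursions of this type appear in Refs. [14,15]. The part of $A_0$ with particle number $n$ modulo $q$ is $B_n=q^{-1}\sum_{r=0}^{q-1}e^{-2\pi irn/q}A_r$.

Now cut momentum space after the last slot of the orbital $\nu=0$, which lies at $k=qh(\phi+\frac12)-\frac h2$. Suppose that the number of particles to the left of the cut is $-p$ modulo $q$. The runs of empty slots adjoining the cut then have lengths $p$ on the left and $-p$ on the right, modulo $q$. Since $\epsilon$ is even,

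$$
\Xi=B_0(k)B_0(\tilde k)+\sum_{p=1}^{q-1}B_{-p}(k-ph)\,B_{p-q}\big(\tilde k-(q-p)h\big), \tag{11}
$$

where $\tilde k=-k-h$. Note that $z=\exp[2\pi i(k+h/2)/qh]$ and that $k\to\tilde k$ sends $z$ to $1/z$.

We need a few properties of $Y$. Write $\rho=e^{-qY}$ and $D=1+(q-1)\rho$, so that $Y'=(1-\rho)/D$. By the implicit function theorem $Y$ is analytic near the real axis. For large negative ${\rm Re}\,\xi$ it is a convergent series in $e^\xi$. For large positive ${\rm Re}\,\xi$, the difference $Y-\xi$ is a convergent series in $e^{-q\xi}$. Neither series has a constant term. Hence there are $a,X>0$, depending only on $q$, such that $Y$ is analytic on

$$
\mathcal U=\{|{\rm Im}\,\xi|<a\}\cup\{|{\rm Re}\,\xi|>X\}
$$

and satisfies there

$$
|\rho|\le2,\qquad {\rm Re}\,D\ge\tfrac12,\qquad |Y''|\le Ce^{-|{\rm Re}\,\xi|}. \tag{12}
$$

We set $y_r(k)=Y(\xi_r(k))$. Where ${\rm Re}\,\xi_0>X$ we have $y_r=y_0+2\pi ir/q$, and $D$ does not depend on $r$.

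Next we construct solutions of Eq. (10) with an exponentially small residual, adapting Neishtadt's method of iteration on shrinking complex domains [16]. Suppose that $\xi_r$ maps a domain into $\mathcal U$ and that $y=y_r$ has a bounded derivative there. For $k$ farther than $\delta$ from the boundary, let $m(k)$ be the maximum of $|y'|$ on the disc of radius $\delta$ about $k$. We claim that there is an analytic function

$$
\tilde y=y+\frac h2(y-\ln D)'+O(h^2m) \tag{13}
$$

for which $W=\exp(h^{-1}\int^k\tilde y)$ obeys

$$
W(k-qh)+w_r(k)W(k-h)=[1+R(k)]\,W(k),\qquad |R|\lesssim m\,e^{-c\delta/h}, \tag{14}
$$

with $c$ depending only on $q$.

To see this, put $\tilde y=y+\chi$. Because $w_re^{-y}=1-\rho$, the residual is

$$
R[\chi]=\rho E_q+(1-\rho)E_1-1,\qquad E_n=\exp\Big\{-\int_0^n[\tilde y(k-th)-y(k)]\,dt\Big\}.
$$

Iterate the map $\chi\mapsto\chi+R[\chi]/D$, starting from $\chi_0=0$. Taylor expansion on the disc of radius $3\delta/4$ gives

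$$
\chi_1=hy'\,\frac{1+(q^2-1)\rho}{2D}+O(h^2m),
$$

which is the correction in Eq. (13). The derivative of the map in a direction $g$ is

$$
g(k)-\frac1D\Big[\rho E_q\int_0^q g(k-th)\,dt+(1-\rho)E_1\int_0^1g(k-th)\,dt\Big].
$$

As long as $\chi=O(h)$ we have $E_n=1+O(h)$. Since $q\rho+1-\rho=D$, the derivative is bounded by $Ch\max|g'|+O(h)\max|g|$, with $C$ fixed by Eq. (12). By Cauchy's estimate, one iteration therefore multiplies the difference of successive iterates by at most $Ch/d+O(h)$, if the radius of the disc is reduced by $d\ge2qh$.

One step with $d=\delta/4$ gives $\chi_2-\chi_1=O(h^2m)$. We then take $d=d_0h$, with $d_0(q)$ so large that the factor is below $1/2$, and make $\lfloor\delta/4d_0h\rfloor$ further steps. All iterates remain $O(h)$, and $R[\chi_n]=D(\chi_{n+1}-\chi_n)$. The number of steps does not depend on the disc, so the result is a single analytic function. This proves Eqs. (13) and (14).

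We must now show that $A_r$ follows such a solution through the Fermi point. Let $b_0=2\pi T/qv_F$. On any horizontal line ${\rm Im}\,k=b$ with $|b|\le b_0$, define

$$
M(k)=\exp\Big[\frac1h\int_{-\infty}^{{\rm Re}\,k}Y\big({\rm Re}\,\xi_0(x+ib)\big)\,dx\Big].
$$

By Eq. (2), $M(k-qh)+|w_r|M(k-h)=(1+\kappa)M(k)$, where $\kappa$ is $O(h)$ times the local maximum of the derivative of the integrand. The sum of $|\kappa|$ over the slots is thus bounded as $h\to0$. Let $U$ solve the recursion (10) with an added source $S$. Dividing by $M$ and following the running maximum of $|U|/M$, we obtain

$$
|U(k)|\lesssim M(k)\Big[|U(-\infty)|+\sum_{n\ge0}\frac{|S(k-nh)|}{M(k-nh)}\Big]. \tag{15}
$$

In particular $|A_r|\lesssim M$ for all $r$.

Fix $k_0>0$, independent of $T$, such that ${\rm Re}(\mu_s-\epsilon)>0$ on the closed disc $|k|\le4k_0$. For $r=0,\pm1$ let $\ell_r$ be the half-line ${\rm Im}\,k=-rb_0$, ${\rm Re}\,k\le k_0$. It is chosen so that $\xi_r$ is almost real at the left Fermi point. Indeed, to leading order in $T$,

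$$
{\rm Im}\,\xi_r=\frac{2\pi r}{q}\Big[1+\frac{\epsilon'(x)}{v_F}\Big],\qquad x={\rm Re}\,k,
$$

and $|v_F+\epsilon'(x)|\le C|\epsilon(x)-\mu_s|$ for $x\le k_0$. Hence

$$
|{\rm Im}\,\xi_r|\le CT(1+|{\rm Re}\,\xi_r|)\quad\text{on }\ell_r .
$$

For small $T$, the $2\delta$-neighbourhood of $\ell_r$ with $\delta=aT/4v_F$ is therefore mapped into $\mathcal U$. Equation (13), integrated from $-\infty$, gives an approximate solution

$$
W_r(k)=\sqrt{\frac qD}\,\exp\Big[\frac1h\int_{-\infty}^{k+h/2}y_r\,dk'\Big]\,[1+O(h)]. \tag{16}
$$

To compare $|W_r|$ with $M$, expand $Y(\xi_r)$ about ${\rm Re}\,\xi_r$. The linear term is imaginary, so Eq. (12) implies

$$
|Y({\rm Re}\,\xi_r)-{\rm Re}\,Y(\xi_r)|\le CT^2(1+|{\rm Re}\,\xi_r|)^2e^{-|{\rm Re}\,\xi_r|}.
$$

The integral of the right side along $\ell_r$ is $O(T^3)$. Thus

$$
e^{-CT^3/h}\lesssim |W_r|/M\lesssim e^{CT^3/h}\quad\text{on }\ell_r. \tag{17}
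$$

We apply Eq. (15) to $U=A_r-W_r$, for which $S=RW_r$ and $U(-\infty)=0$. The result is

$$
|A_r/W_r-1|\lesssim h^{-1}\exp[-(cT-CT^3)/h]\quad\text{on }\ell_r. \tag{18}
$$

This is exponentially small once $T$ is below a threshold independent of $L$.

The three solutions are joined in the rectangle $Q=\{|{\rm Re}\,k|\le k_0,\ |{\rm Im}\,k|\le b_0\}$. For small $T$ we have ${\rm Re}\,\xi_0>X$ on the whole disc $|k|\le4k_0$, so Eq. (14) can be used there with $r=0$ and $\delta=k_0$. We obtain a function $W$, normalized to have the form (16), whose residual is $\lesssim e^{-c/h}$ with $c$ *independent of $T$*. We call quantities of this size negligible and write $\doteq$ for equality up to them. For small $T$ they remain negligible after multiplication by $e^{CT/h}$.

Put $F_r=A_r/W$. In $Q$, both $h\ln M$ and $h\ln|W|$ differ from $\int_{-\infty}^{{\rm Re}\,k}y_0\,dx$ by $O(T)+O(h)$. Hence $|F_r|\lesssim e^{CT/h}$. By Eqs. (10) and (14), the sequence $G_n=e^{-2\pi irn/q}F_r(k+nh)$ satisfies

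$$
G_n-G_{n-1}=\alpha_n(G_{n-q}-G_{n-1})+R\,G_{n-1},
$$

where $\alpha_n=W(k+nh-qh)/W(k+nh)=\rho\,[1+O(h)]$. For small $T$ we have $|\alpha_n|\le1/2q$. Each difference is then at most half the largest of the preceding $q-1$ differences, plus a negligible term. The number of steps from the left edge of $Q$ is of order $k_0/h$, so

$$
F_r(k+h)\doteq e^{2\pi ir/q}F_r(k),\qquad |{\rm Re}\,k|\le k_0/2. \tag{19}
$$

It follows that $\Pi=\sum_{r=0}^{q-1}F_r$ has the period $qh$ up to negligible terms, and that

$$
\frac{B_{-p}(k-ph)}{W(k-ph)}\doteq\frac{\Pi(k)}{q}. \tag{20}
$$

The Fourier coefficients of $\Pi$ can now be read off on the lines $\ell_r$. By Eqs. (16) and (18), on $\ell_r\cap Q$,

$$
F_r=\Lambda_rz^r[1+O(h)],\qquad \Lambda_r=\exp\frac1h\Big[\int_{-\infty}^0y_r\,dk-\int_{-\infty}^0y_0\,dk\Big]. \tag{21}
$$

The first integral follows $\ell_r$ and then goes vertically to the origin. Clearly $\Lambda_0=1$ and $\Lambda_{-1}=\bar\Lambda_1$.

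Let us show that $\Lambda_1$ is the number $\Lambda$ of Eq. (8). Reflect $k\to-k$. The interval $(0,k_0)$ contributes $2\pi ik_0/q$ to the bracket in Eq. (21). Beyond $k_0$, deform the path to $k=K(\mu_s+2\pi irT/q-T\xi)$, where $\xi$ runs vertically from $\xi_r(k_0)$ to the real axis and then along it to $-\infty$. Near the Fermi point this moves the path by only $O(T^2)$, so $\xi_r$ stays in $\mathcal U$.

We integrate by parts and use $Y$ as the variable. The boundary terms cancel the contribution of $(0,k_0)$. With $Y_0=y_0(k_0)$, the bracket becomes

$$
\int_0^{Y_0+2\pi i/q}K\Big(\mu_s+\frac{2\pi iT}{q}-T\xi(Y)\Big)dY-\int_0^{Y_0}K\big(\mu_s-T\xi(Y)\big)\,dY .
$$

For ${\rm Re}\,Y>0$ we have $\xi(Y+2\pi i/q)=\xi(Y)+2\pi i/q$. After a shift of $Y$ in the first term, the two terms combine into the integral of $K(\mu_s-T\xi)$ from $-2\pi i/q$ to $0$ along three sides of a rectangle. Inside this rectangle the argument of $K$ stays within $O(T)$ of the ray $[\epsilon(k_0),\infty)$, where $K$ is analytic. The singularities at the two end points are logarithmic. We may therefore move the path to the fourth side, $Y=-i\theta/q$, on which $\xi=\eta-i\pi/q$. The bracket equals $2\pi ik_*/q$, and $\Lambda_1=e^{iqLk_*}=\Lambda$.

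By Eq. (4), $\langle\eta\rangle=0$ and $\langle\eta^2\rangle$ is real. Consequently

$$
|\Lambda|=e^{-\gamma[1+O(T^2)]},\qquad \gamma=2\pi^2T/\Delta,
$$

while $|z|=e^{2r\gamma}$ on $\ell_r$. The annulus of Eq. (9) thus lies between $\ell_{-1}$ and $\ell_1$.

Take $k$ in this annulus, with ${\rm Re}\,k=O(h)$, which is sufficient because $\Xi$ is periodic in $\phi$. Cauchy's formula reads

$$
\Pi(k)=\frac1{qh}\oint\Pi(k')\,\frac{z'}{z'-z}\,dk' ,
$$

where the contour is formed by $\ell_{\pm1}$ and the lines ${\rm Re}\,k'={\rm Re}\,k\pm qh/2$. On the vertical sides the kernel is bounded by 1, and their contributions cancel up to negligible terms. Expanding the kernel on the horizontal sides gives $\Pi\doteq\sum_n\Pi_nz^n$. Here $\Pi_n$ is the mean of $\Pi z^{-n}$ over a period, taken on $\ell_1$ for $n\ge0$ and on $\ell_{-1}$ for $n<0$. For $n=0$ the mean can be moved to $\ell_0$ at negligible cost.

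By Eq. (19), only the term $F_r$ with $r\equiv n\pmod q$ contributes more than a negligible amount to $\Pi_n$ for $n=0,\pm1$. Equation (21) then gives $\Pi_n=\Lambda_n[1+O(h)]$ for these three coefficients. For the others, Eqs. (15)–(17) give $|\Pi|\lesssim e^{CT^3/h}|\Lambda|e^{2\gamma}$ on $\ell_{\pm1}$. In the annulus we therefore have

$$
\sum_{|n|\ge2}|\Pi_nz^n|\lesssim e^{CT^3/h}\,\frac{e^{-2\gamma}}{|\Lambda|}=e^{-\gamma[1+O(T^2)]},
$$

which is exponentially small. Since $|\Lambda z|$ and $|\Lambda/z|$ do not exceed $1/2$,

$$
\Pi=(1+\Lambda z)(1+\bar\Lambda/z)\,[1+O(h)]. \tag{22}
$$

Finally we insert Eq. (20) into Eq. (11). Each term with $p\ge1$ is $\rho[1+O(h)]$ times the first term, so the sum supplies a factor $D$. By Eq. (16) and the evenness of $y_0$,

$$
W(k)W(\tilde k)=\frac qD\,e^{-\beta\Omega_0}[1+O(h)].
$$

Thus $\Xi=q^{-1}e^{-\beta\Omega_0}\Pi(k)\Pi(\tilde k)[1+O(h)]$, and Eq. (22) completes the proof of Eq. (9).

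The current follows at once. The logarithm of the last factor in Eq. (9) is analytic and $O(1/L)$ throughout the annulus. By Cauchy's estimate its coefficient of $z^{\pm j}$ is $O(L^{-1})(2|\Lambda|)^j$. Expanding the other logarithms and using Eq. (1), we find for each fixed $j$

$$
I_j=4eT\,e^{-jqL\,{\rm Im}\,k_*}\Big[\cos\big(jqL\,{\rm Re}\,k_*\big)+O(L^{-1})\Big]. \tag{23}
$$

The total current is $I_1\sin2\pi\phi$, up to an error of the size shown for $j=1$. Together with Eq. (8), this is the main result. The prefactor $4eT$ depends neither on the statistics nor on the dispersion. In this respect the result resembles Dykhne's formula for nonadiabatic transitions [17], in which an exponentially small amplitude is fixed by a complex action alone.

For $q=1$, the function $\eta=\ln(1-e^{-i\theta})$ is the boundary value of an analytic function vanishing at the center of the unit disc. The mean value theorem then gives the Matsubara momentum of free fermions, $k_*=K(\mu+i\pi T)$, as it should.

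Equation (23) also shows where the description by independent orbitals fails. At high temperatures Eq. (5) contains the average of $\exp[ijqLK(\mu_s+i\pi T/q-T\eta)]$, with $K$ linear. The exact current contains the exponential of the average. Because $\langle\eta\rangle=0$, the exact phase has no term linear in $T$, in agreement with Eq. (7).

The statistics enters through the higher moments. Equation (4) gives

$$
\langle\eta^2\rangle=\frac{\pi^2(q-1)}{3q^2},\qquad \langle\eta^3\rangle=-\frac{6\zeta(3)(q-1)}{q^2}.
$$

For the Sutherland model $K\propto\sqrt E$ and $qLk_F=4\pi\mu/\Delta$, and by scaling $T_0$ is proportional to $\mu$. Expanding Eq. (8), we obtain

$$
qL\,{\rm Re}\,k_*=\frac{4\pi\mu}{\Delta}\Big[1+\frac{(4-q)\pi^2}{24}\frac{T^2}{\mu^2}+\frac{3\zeta(3)\,q(q-1)}{8}\frac{T^3}{\mu^3}+O(T^4)\Big], \tag{24}
$$

$$
qL\,{\rm Im}\,k_*=\frac{2\pi^2T}{\Delta}\Big[1+\frac{(q-2)\pi^2}{8}\frac{T^2}{\mu^2}+O(T^3)\Big]. \tag{25}
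$$

The amplitude thus does oscillate with temperature. In any fixed interval below $T_0$, the number of its sign changes grows at least linearly with $L$. For $q\ne4$ and small $T/\mu$ the local period is

$$
\delta T\simeq\frac{6\,\mu\Delta}{\pi^2|4-q|\,T},
$$

which exceeds $\Delta/\sigma_q$ by a factor of order $\mu/T$. The phase advances on heating for $q<4$, as it does for free electrons, and recedes for $q>4$. For $q=4$ the quadratic term vanishes and $\delta T\simeq\mu^2\Delta/[27\zeta(3)T^2]$. The cubic term in Eq. (24) is absent for free fermions with any dispersion, since ${\rm Re}\,K(\mu+i\pi T)$ is even in $T$.

In conclusion, we have found the decay length, phase and prefactor of the Aharonov–Bohm oscillations in a large ring of ideal exclusons, for every $q$ and without expanding in the band curvature. With a linear spectrum the fractional charge is hidden at all temperatures. With a curved spectrum, $q$ appears in both the phase and the damping. Our proof concerns a clean ring at fixed chemical potential. It does not give the optimal $T_0$, and we leave open whether Eq. (8) continues to hold in the nondegenerate gas.

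These results bear on attempts to detect fractional statistics in mesoscopic rings. Equation (24) suggests that for $q\neq4$ the thermal phase reaches $\pi$ only at $T\sim\sqrt{\mu\Delta}$, where the current is already strongly damped. The thermal shift of the nodes of $I_1$ as a function of $\mu$ may therefore be a more practical signature than a full oscillation in temperature.

---

[1] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[2] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); **5**, 1372 (1972).

[3] Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994); M. V. N. Murthy and R. Shankar, *ibid.* **73**, 3331 (1994).

[4] Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994); A. Dasnières de Veigy and S. Ouvry, *ibid.* **72**, 600 (1994).

[5] I. V. Krive, P. Sandström, R. I. Shekhter, and M. Jonson, arXiv:cond-mat/9601129.

[6] I. O. Kulik, JETP Lett. **11**, 275 (1970); H.-F. Cheung, Y. Gefen, E. K. Riedel, and W.-H. Shih, Phys. Rev. B **37**, 6050 (1988).

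[7] D. Loss, Phys. Rev. Lett. **69**, 343 (1992). For anyonic Luttinger liquids see B. Perković, M. Bonkhoff, and T. Posske, arXiv:2606.30539.

[8] Y.-S. Wu and Y. Yu, Phys. Rev. Lett. **75**, 890 (1995).

[9] O. I. Pâţu and D. V. Averin, Phys. Rev. Lett. **128**, 096801 (2022).

[10] H. Kobayashi and H. Watanabe, arXiv:2112.02216.

[11] K. K. Kozlowski, J. M. Maillet, and N. A. Slavnov, arXiv:1011.3149.

[12] C. Nayak and F. Wilczek, Phys. Rev. Lett. **73**, 2740 (1994); A. P. Polychronakos, Phys. Lett. B **365**, 202 (1996).

[13] M. V. N. Murthy and R. Shankar, arXiv:cond-mat/9903278. For $q=2$ see also S. Chaturvedi and V. Srinivasan, Phys. Rev. Lett. **78**, 4316 (1997).

[14] R. A. J. van Elburg and K. Schoutens, Phys. Rev. B **58**, 15704 (1998).

[15] S. Ouvry and A. P. Polychronakos, arXiv:2105.14042.

[16] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[17] A. M. Dykhne, Sov. Phys. JETP **14**, 941 (1962).
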